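\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[An explicit everywhere locally quadratic twist]{An explicit twist which is everywhere locally quadratic but not quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A/\Q$ be a geometrically simple abelian variety with potential complex multiplication by $\Q(\zeta_{3p})$. For primes $p\equiv 13\pmod{24}$, Ambrosi, Coppola and Fit\'e used class field theory to show that $A$ has a non-quadratic twist which is strongly locally quadratic. We give an elementary proof, valid for all primes $p\equiv 1\pmod{12}$ and at all places. The twist is built from a square root of $a+b\sqrt{-3}$, where $p=a^2+3b^2$. Three identities show that it becomes quadratic over $\Q(\sqrt{-3})$, $\Q(\sqrt p)$ and $\Q(\sqrt{-3p})$, and each completion of $\Q$ contains one of these fields.
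\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Twists and quadratic twists}
For a field $k$ of characteristic zero, let $\Gamma_k:=\Gal(\overline k/k)$. We view number fields inside $\Qbar\subseteq\mathbb C$, write $\bar z$ for the complex conjugate of $z$, and put $\zeta_n:=e^{2\pi i/n}$ and $\End^0:=\End\otimes\,\Q$.

A \emph{twist} of an abelian variety $A/k$ is an abelian variety $B/k$ admitting an isogeny $f\colon A_{\overline k}\to B_{\overline k}$. By Galois descent (see \cite[\S8]{Rib04} for descent up to isogeny), sending $B$ to the class of the cocycle $s\mapsto f^{-1}\circ{}^sf$ identifies the $k$-isogeny classes of twists of $A$ with $H^1(\Gamma_k,\End^0(A_{\overline k})^\times)$. The twist is \emph{quadratic} if its class contains a cocycle with values in $\{\pm1\}$. Equivalently, $B$ is $k$-isogenous to the usual quadratic twist $A^{(d)}$ for some $d\in k^\times$, possibly a square. This property persists over every extension of $k$.

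\subsection{The local-global question}
Suppose that $k$ is a number field. In the terminology of \cite{ACF25}, a twist $B$ of $A$ is \emph{strongly locally quadratic} if it becomes quadratic over the completion $k_v$ for all $v$ in a set of places of density one. It is \emph{locally quadratic} if, for all $v$ in such a set, the reduction of $B$ at $v$ is isogenous to a quadratic twist of the reduction of $A$.

\begin{question}
Must a (strongly) locally quadratic twist be quadratic?
\end{question}

Fit\'e \cite{Fit24} proved that the answer is yes in dimension at most $3$, and found a counterexample in dimension $4$. The first geometrically simple counterexamples are due to Ambrosi, Coppola and Fit\'e \cite{ACF25}. Since then, Mauri \cite{Mau26} has obtained geometrically simple ones in dimension $4$ from a second construction of \cite{ACF25}, and Coppola, La Porta and Longo \cite{CLL26} have studied the question for twists of higher order. The purpose of this note is to give a short proof of the main theorem of \cite{ACF25}, in the following stronger form.

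\begin{theorem}\label{thm:main}
Let $p\equiv1\pmod{12}$ be a prime, and let $A/\Q$ be a geometrically simple abelian variety of dimension $p-1$ which acquires complex multiplication by $\Q(\zeta_{3p})$ over $\Qbar$. Then some twist of $A$ is quadratic over every completion of $\Q$, but not over $\Q$. This twist is also locally quadratic.
\end{theorem}

Theorems 1.2 and 1.4 of \cite{ACF25} assert this for $p\equiv13\pmod{24}$ and for a set of places of density one. For examples of such $A$, see \cite[Theorem 3.0.1]{GGL24}. The congruence cannot be weakened further: by \cite[Proposition 3.4]{ACF25}, the conclusion fails for all other primes $p>3$.

\subsection{Three quadratic fields}
Our model is the classical example attached to the Grunwald--Wang theorem \cite[Chap.~X]{AT68}, whose relevance to quadratic twists was noticed by Alex Smith (see \cite[\S1.3]{ACF25}). The number $16$ is an eighth power in each of the three quadratic subfields of $\Q(\sqrt{-1},\sqrt2)$, and hence in $\Q_\ell$ for every odd prime $\ell$. We argue in the same way with $\Q(\sqrt{-3},\sqrt p)$, twisting $A$ by the cocycle
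\[
s\longmapsto s(\theta)/\theta,\qquad\text{where}\quad\theta^2=a+b\sqrt{-3}\quad\text{and}\quad a^2+3b^2=p.
\]
The field $\Q(\theta,\bar\theta)$ is a dihedral extension of the kind used by R\'edei, and the identity for $(\theta+\bar\theta)^2$ in \eqref{eq:squares} below is standard in that setting; see \cite[\S5]{Ste22}.

\subsection{Comparison with the original proof}
Put $E=\Q(\zeta_{3p})$. The proof in \cite{ACF25} starts from an explicit class in $H^1(\Gal(E/\Q),E^\times/\{\pm1\})$ and shows that it is nontrivial. It then shows that the class vanishes on cyclic subgroups, by making a base change of odd degree and running through the maximal cyclic subgroups of $\Z/2\Z\times\Z/4\Z$. Finally, it proves that the class lifts to $H^1(\Gamma_\Q,E^\times)$, using the description of the Brauer group of $\Q$ given by class field theory.

Modulo $\pm1$, our cocycle represents the class found in \cite[\S3.2]{ACF25}. What we add is a formula for a lift, and the observation that all the required properties can be read off from this formula. No lifting problem arises, so neither $H^2$ nor class field theory is needed, and the study of cyclic subgroups is replaced by the computation of three squares. No result of \cite{ACF25} is used in the proof.

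\section{Twisting by an algebraic number}
This section attaches twists to certain algebraic numbers. Proposition \ref{prop:criterion} says when these twists are quadratic.

\subsection{Statements}
Let $A/\Q$ be a geometrically simple abelian variety. Let $E\subseteq\Qbar$ be an abelian extension of $\Q$ of degree $2\dim A$, with an embedding $\iota\colon E\to\End^0(A_{\Qbar})$. The following lemma is well known.

\begin{lemma}\label{lem:action}
The map $\iota$ is a $\Gamma_\Q$-equivariant isomorphism.
\end{lemma}

Let $\theta\in\Qbar^\times$ be a number all of whose conjugates over $\Q$ lie in $E^\times\theta$. Then $s\mapsto s(\theta)/\theta$ is a continuous cocycle $\Gamma_\Q\to E^\times$. By Lemma \ref{lem:action} it defines a twist of $A$, which we call $A_\theta$.

\begin{proposition}\label{prop:criterion}
The twist $A_\theta$ is quadratic over a number field $k$ if and only if $t^2\in k$ for some $t\in E^\times\theta$.
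\end{proposition}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:action}]
Put $G:=\Gal(E/\Q)$. Let $\Phi\subseteq G$ be the CM type, that is, the set of characters through which $E$ acts on $\Lie(A)\otimes_\Q\Qbar$. We use two basic consequences of the simplicity of $A_{\Qbar}$: the map $\iota$ is bijective, and $h\Phi=\Phi$ with $h\in G$ forces $h=1$ \cite[\S5.1 and \S8.2, Proposition 26]{Shi98}.

Given $s\in\Gamma_\Q$, define $g\in G$ by ${}^s\iota(e)=\iota(g(e))$ for $e\in E$. Let $x\in\Lie(A)\otimes_\Q\Qbar$ be an eigenvector with character $\varphi\in\Phi$. Applying $s$ to $\iota(e)x=\varphi(e)x$ shows that $s(x)$ is an eigenvector with character $s\varphi g^{-1}$. As $G$ is abelian, it follows that $s|_E\,g^{-1}$ stabilises $\Phi$. Hence $g=s|_E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
The cocycles $\Gamma_k\to E^\times$ cohomologous to $s\mapsto s(\theta)/\theta$ are the maps $s\mapsto s(t)/t$ with $t\in E^\times\theta$. Such a map has values in $\{\pm1\}$ exactly when $\Gamma_k$ fixes $t^2$.
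\end{proof}

\section{The counterexamples}
In this section we prove Theorem \ref{thm:main}. Let $p$ and $A$ be as in its statement, and put $E:=\Q(\zeta_{3p})$.

\subsection{Preliminaries}
Each of the congruences $p\equiv 1\pmod 3$ and $p\equiv 1\pmod 4$ provides a pair of numbers.

\subsubsection{The numbers $\theta$ and $\bar\theta$}
Since $p\equiv1\pmod3$, a theorem of Fermat and Euler gives integers $a,b$, necessarily nonzero, with $p=a^2+3b^2$. Let $\theta$ be a square root of $a+b\sqrt{-3}$. Then
\begin{equation}\label{eq:theta}
\theta^2=a+b\sqrt{-3},\qquad \bar\theta^2=a-b\sqrt{-3},\qquad \theta\bar\theta=\sqrt p.
\end{equation}

\subsubsection{The numbers $\eta$ and $\eta'$}
Since $p\equiv1\pmod4$, the field $\Q(\zeta_p)\subseteq E$ has a cyclic quartic subfield $F$, and $F$ contains $\sqrt p$. Write $F=\Q(\sqrt p,\eta)$ with $\eta^2\in\Q(\sqrt p)$, let $\tau$ generate $\Gal(F/\Q)$, and put $\eta':=\tau(\eta)$. We have $\tau^2(\eta)=-\eta$, so $\tau$ changes the sign of $\eta\eta'$, as it does that of $\sqrt p$. Hence there are $u,v,w\in\Q$ with
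\begin{equation}\label{eq:eta}
\eta^2=u+v\sqrt p,\qquad \eta'^2=u-v\sqrt p,\qquad \eta\eta'=w\sqrt p.
\end{equation}
Here $v\neq0$, since otherwise $\tau(\eta)=\pm\eta$ and so $\tau^2(\eta)=\eta$.

\subsection{The twist and its properties}
By \eqref{eq:theta}, the conjugates of $\theta$ are among $\pm\theta,\pm\bar\theta$, and
\[
\bar\theta/\theta=\sqrt p/(a+b\sqrt{-3})\in E^\times.
\]
So the twist $A_\theta$ is defined. Theorem \ref{thm:main} is contained in the following statement.

\begin{theorem}\label{thm:explicit}
The twist $A_\theta$ of $A$ is
\begin{enumerate}
\item[(i)] not quadratic over $\Q$;
\item[(ii)] quadratic over each of $\Q(\sqrt{-3})$, $\Q(\sqrt p)$ and $\Q(\sqrt{-3p})$;
\item[(iii)] quadratic over every completion of $\Q$, and locally quadratic.
\end{enumerate}
\end{theorem}

\subsubsection{Proof of \textup{(i)}}
If $A_\theta$ were quadratic, Proposition \ref{prop:criterion} would give $e\in E^\times$ with $d:=(e\theta)^2\in\Q$. Taking absolute values, we get $|d|=e\bar e\sqrt p$. Apply an automorphism $g$ of $E$ with $g(\sqrt p)=-\sqrt p$. Since $g$ commutes with complex conjugation, we obtain $|d|=-|g(e)|^2\sqrt p<0$, which is absurd.

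\subsubsection{Proof of \textup{(ii)}}
The numbers $\theta$, $\theta+\bar\theta$ and $\eta\theta+\eta'\bar\theta$ lie in $E\theta$. By \eqref{eq:theta} and \eqref{eq:eta},
\begin{equation}\label{eq:squares}
\begin{aligned}
\theta^2&=a+b\sqrt{-3},\\
(\theta+\bar\theta)^2&=2a+2\sqrt p,\\
(\eta\theta+\eta'\bar\theta)^2&=2(au+pw)+2bv\sqrt{-3p}.
\end{aligned}
\end{equation}
None of these is zero, because $bv\neq0$. We conclude by Proposition \ref{prop:criterion}.

\subsubsection{Proof of \textup{(iii)}}
By (ii), the first claim holds once we know that in each completion of $\Q$ one of $-3$, $p$, $-3p$ is a square. For $\Q_\ell$ with $\ell\nmid6p$, this follows from the multiplicativity of the Legendre symbol and Hensel's lemma. In $\R$ and in $\Q_3$, the number $p$ is a square. In $\Q_p$, the number $-3$ is a square, because $-3\equiv(a/b)^2\pmod p$. Lastly, one of $p$ and $-3p$ is congruent to $1$ modulo $8$, and so is a square in $\Q_2$.

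For the second claim, choose for each of the three fields $k$ in (ii) an element $d_k\in k^\times$ such that $A_\theta$ is isogenous over $k$ to $A_k^{(d_k)}$. All but finitely many primes $\ell$ are odd, of good reduction for $A$ and $A_\theta$, and such that the three $d_k$ are units above $\ell$. For such an $\ell$, embed one of the fields $k$ in $\Q_\ell$ and reduce the corresponding isogeny. This shows that the reduction of $A_\theta$ is isogenous to a quadratic twist of the reduction of $A$. \qed

\begin{example}
For $p=13$ one can take $(a,b)=(1,2)$ and $(u,v,w)=(-13,2,3)$. The three squares in \eqref{eq:squares} are then $1+2\sqrt{-3}$, $2+2\sqrt{13}$ and $52+8\sqrt{-39}$.
\end{example}

\end{document}
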